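# Von Neumann and Rényi entanglement entropies of large subsystems with generative neural networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show how a generative model yields the whole entanglement spectrum of a spin system without replicas, and hence the von Neumann entropy and the Rényi entropies of every order. We draw $N$ configurations, evaluate the unnormalized amplitudes of their $N^2$ recombinations, balance this matrix and take its singular values. We prove an error bound that depends on the entanglement and on the accuracy of the amplitudes, but not on the size of the system or subsystem. For Schmidt rank $r$, $O(r\log^3r)$ configurations give the von Neumann entropy, which is optimal up to logarithms. For a chain of length $L$ obeying conformal scaling with central charge $c$, $L^{2c/3+o(1)}$ amplitudes replace the $4^l$ density matrix elements of a block of $l$ spins. For the quantum Ising chain we prove that the entire procedure runs in polynomial time.

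## I. Introduction

The entanglement between two parts $A$ and $B$ of a pure state $\psi$ is determined by the eigenvalues $\lambda_1\ge\lambda_2\ge\dots$ of $\rho_A=\operatorname{Tr}_B|\psi\rangle\langle\psi|$. They are usually summarized by the von Neumann and Rényi entropies,

$$S=-\sum_k\lambda_k\log\lambda_k,\qquad S_n=\frac1{1-n}\log\sum_k\lambda_k^n. \tag{1}$$

For integer $n\ge2$ the replica trick [1] turns $S_n$ into a ratio of partition functions, which Monte Carlo methods can estimate [2,3]. Białas, Korcyl, Stebel and Zapolski [4] computed these partition functions with autoregressive networks. They obtained $S_2$ for Ising chains of up to 32 spins, training a network for each subsystem size. Flows acting near the replica defect have since reached larger lattices [5].

The von Neumann entropy is harder. Wang and Davis [6] approximated it by a polynomial in $\rho_A$, whose coefficients grow exponentially with the degree. One can instead estimate all $4^l$ elements of $\rho_A$ for $l$ spins. This has been done with autoregressive networks for $l\le5$ [7] and with quantum Monte Carlo [8]. Other approaches assume a form of the entanglement Hamiltonian [9] or a matrix product representation of the state [10]. A recent review [11] describes the von Neumann entropy of neural quantum states as not efficiently computable beyond the reach of exact diagonalization.

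Here we remove both the restriction to integer $n$ and the exponential dependence on $l$. We start from the fact that a sampled submatrix approximates the singular values of a large matrix, as shown by Frieze, Kannan and Vempala [12] and, for kernels, by Koltchinskii and Giné [13]. Applied to $\psi$, this requires the marginal probabilities of $A$ and $B$. In a path integral these are additional partition functions, and for a generic variational state they are unavailable. We eliminate them by Sinkhorn balancing [14], much as multistate reweighting fixes unknown normalizations self-consistently [15]. Our main result is that the balanced matrix gives the spectrum from a nearly optimal number of configurations, for every state. All results are analytical, and we report no simulations.

Section II defines the estimator. Section III states its guarantees and compares them with earlier methods, and Section IV concludes. The proofs are in the appendices.

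## II. Method

### A. Entanglement spectrum without replicas

We write a configuration as $\mathbf s=(a,b)$, where $a$ and $b$ are its parts in $A$ and $B$. The matrix $\psi(a,b)$ has singular values $\sqrt{\lambda_k}$. We need two operations:

- drawing configurations from $p=|\psi|^2$;
- evaluating, exactly or approximately, an unnormalized amplitude $\Psi\propto\psi$.

The amplitude may be complex, and $A$ may be any set of sites in any dimension. An autoregressive neural quantum state provides both operations exactly.

### B. Ising model

Our example is the periodic chain

$$\hat H=-J\sum_{i=1}^L\hat\sigma^z_i\hat\sigma^z_{i+1}-h\sum_{i=1}^L\hat\sigma^x_i,\qquad J,h>0, \tag{2}$$

together with its classical counterpart $E=-\beta\sum_{\langle i,j\rangle}s_is_j$, which was used in Ref. [4]. Take an $L\times T$ cylinder with top row $\mathbf s$ and remaining spins $\mathbf s'$, and halve the couplings within the top row. Then

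$$\Psi(\mathbf s)=\sum_{\mathbf s'}e^{-E(\mathbf s,\mathbf s')} \tag{3}$$

converges, after normalization, to the leading eigenvector of the symmetric transfer matrix as $T\to\infty$. The distribution $p\propto\Psi^2$ is that of the middle row of the doubled cylinder. The same construction applies to any path integral with positive weights.

### C. Neural Importance Sampling for amplitudes

Let an autoregressive model [16,17] provide strictly positive probabilities $q_\theta(\mathbf s)$ and $q_\theta(\mathbf s'|\mathbf s)$. Neural Importance Sampling (NIS) [18] estimates Eq. (3) by

$$\hat\Psi(\mathbf s)=\frac1m\sum_{t=1}^m\frac{e^{-E(\mathbf s,\mathbf s'_t)}}{q_\theta(\mathbf s'_t|\mathbf s)},\qquad \mathbf s'_t\sim q_\theta(\cdot|\mathbf s). \tag{4}$$

To draw from $p$, one can generate $m'$ configurations of the doubled cylinder and select one with probability proportional to its importance weight. A cluster algorithm can also be used. The lattice has no cut, so one trained model serves every $A$ and every $n$.

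### D. The estimator

1. Draw $N$ independent configurations $(a_i,b_i)$ from $p$.
2. Evaluate the amplitudes $\hat\Psi_{ij}$ of the $N^2$ configurations $(a_i,b_j)$.
3. Among non-negative matrices $P$ with all row and column sums equal to one (doubly stochastic matrices), minimize
$$\mathcal F(P)=\frac1N\sum_{i,j}P_{ij}\log\frac{P_{ij}}{|\hat\Psi_{ij}|^2} \tag{5}$$
to within a tolerance $\tau$.
4. Return the squared singular values $\hat\lambda_1\ge\dots\ge\hat\lambda_N$ of
$$M_{ij}=\sqrt{P_{ij}/N}\;\hat\Psi_{ij}/|\hat\Psi_{ij}|. \tag{6}$$

We set $P_{ij}=M_{ij}=0$ where $\hat\Psi_{ij}=0$, and $\hat\lambda_k=0$ for $k>N$. Note that $\sum_k\hat\lambda_k=1$.

Step 3 is a convex problem solvable in polynomial time. Its minimizer is the limit of alternately normalizing the rows and columns of $|\hat\Psi_{ij}|^2$ [14]. Thus $M$ is the amplitude matrix rescaled until all rows and columns have equal norm.

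## III. Results

We allow amplitudes of the form

$$\hat\Psi_{ij}=u_i\,v_j\,\xi_{ij}\,\psi(a_i,b_j). \tag{7}$$

The nonzero factors $u_i,v_j$ are arbitrary and unknown. The errors $\xi_{ij}>0$ may be deterministic or random. Given all the configurations, the law of $\xi_{ij}$ must depend only on $(a_i,b_j)$. We define

$$\eta=\big\langle\xi^2-1-\log\xi^2\big\rangle, \tag{8}$$

$$\Delta_N=\sum_k\Big[\lambda_k\log\Big(1+\frac1{N\lambda_k}\Big)+\frac1N\log(1+N\lambda_k)\Big], \tag{9}$$

where $\langle\cdot\rangle$ averages over $p$ and the noise. Exact amplitudes have $\eta=0$.

**Theorem 1.** *For every state, every bipartition and every $N$, the error $\delta^2=\sum_k(\hat\lambda_k^{1/2}-\lambda_k^{1/2})^2$ satisfies*

$$\sqrt{\mathbb E\,\delta^2}\le12\sqrt{\Delta_N}+4\sqrt\eta+\sqrt\tau. \tag{10}$$

*Moreover, for any $0<\alpha<1$, and with $r$ the Schmidt rank,*

$$\Delta_N\le\frac{(e^{S_\alpha}/N)^{1-\alpha}}{\alpha(1-\alpha)},\qquad \Delta_N\le\frac rN\Big[1+\log\Big(1+\frac Nr\Big)\Big]. \tag{11}$$

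As a check, take $\psi=\sum_k\sqrt{\lambda_k}\,|k\rangle|k\rangle$. Then $M$ is block diagonal and $\hat\lambda$ is the histogram of $N$ draws from $\lambda$, with $\mathbb E\delta^2=O(r/N)$. Theorem 1 gives this rate, up to a logarithm, when the Schmidt basis is unknown and unrelated to the sampling basis.

Let $\hat S$ and $\hat S_n$ denote Eq. (1) evaluated on $\hat\lambda$.

**Corollary.** *Let $N\ge3$.*

*(a) We have $|\hat S-S|\le4\delta\log N+\Delta_N$. Hence, for $0<\alpha<1$ and $\epsilon\le1/2$, we obtain $\mathbb E|\hat S-S|\le\epsilon$ with*

$$N=\Big\lceil C_\alpha\,e^{S_\alpha}\Big(\frac{S_\alpha+\log(1/\epsilon)}{\epsilon}\Big)^{2/(1-\alpha)}\Big\rceil \tag{12}$$

*and $\eta,\tau\le[\epsilon/(40\log N)]^2$. The constant $C_\alpha$ depends only on $\alpha$.*

*(b) For real $n>1$, put $z=\delta\,e^{(n-1)S_n/(2n)}$. If $z\le1/2$, then $|\hat S_n-S_n|\le4nz/(n-1)$.*

*(c) For $0<\alpha<n<1$ and any cutoff $\vartheta>0$,*

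$$\Big|\sum_k\hat\lambda_k(\hat\lambda_k+\vartheta)^{n-1}-\operatorname{Tr}\rho_A^n\Big|\le2\delta\,\vartheta^{n-1}+\vartheta^{n-\alpha}\operatorname{Tr}\rho_A^\alpha .$$

Consider the von Neumann entropy at fixed accuracy. For Schmidt rank $r$, Eq. (11) gives $N=O(r\log^3r)$. In a gapped chain $S_\alpha$ is bounded [19], so $N$ does not grow with $L$ or $l$.

For an interval in a critical chain, conformal scaling gives $S_\alpha\le\frac c6(1+\frac1\alpha)\log L+O(1)$ [1]. Taking $\alpha$ close to one, we find $N=L^{c/3+o(1)}$. For half of the critical Ising chain this means $L^{1/3+o(1)}$ amplitudes, where the method of Ref. [7] requires $2^L$ matrix elements.

Next we account for imperfect networks. Let $w$ be a term of the sum in Eq. (4) divided by $\Psi(\mathbf s)$. Let $V$ be the average over $\mathbf s\sim p$ of $\mathbb E(w^2|\mathbf s)\,\mathbb E(w^{-1}|\mathbf s)$. Let $W$ be the second moment of the normalized importance weight on the doubled cylinder. A perfect model has $V=W=1$.

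**Proposition.**

*(a) The amplitudes (4) have $\eta\le3(V-1)/m$.*

*(b) Selecting each configuration from $m'$ proposals increases $\mathbb E\delta^2$ by at most $2NW/m'$.*

*(c) Suppose $\psi>0$ and $\log(q_\theta/p)=\sum_X\phi_X$, where $\phi_X$ depends on the spins in a set $X$. The choice $\hat\Psi=\sqrt{q_\theta}$ has $\eta\le e^\zeta-1-\zeta$, where $\zeta$ is the sum of $\max|\phi_X|$ over the sets meeting both $A$ and $B$.*

By (a) and (b), $O(N^2(V+W)\epsilon^{-2}\log^2N)$ network samples give the entropy of the state (3) itself to accuracy $\epsilon$. Training affects only the cost.

Part (c) applies when the configurations are drawn from $p$, for instance by a cluster algorithm. Network errors away from the cut then cancel exactly, as they do in the swap estimator of $S_2$ [2]. In contrast, errors anywhere on the replicated lattice enter the weights of Ref. [4].

The number of configurations cannot be reduced by more than logarithmic factors.

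**Theorem 2.** *There are constants $\epsilon_0,c_0>0$ such that the following holds for $l=L/2$ and sufficiently large $r\le2^{L/16}$. Suppose an algorithm receives $N$ configurations from $p$ and may evaluate $\psi$ at up to $2^{L/16}$ configurations of its choice. If it returns $S$ within $\epsilon_0$, with probability at least $0.9$, for all non-negative states of Schmidt rank at most $r$, then $N\ge c_0r/\log r$.*

For the Ising chain the autoregressive model can be written down explicitly. No assumption about training or conformal scaling is then needed.

**Theorem 3.** *Fix a real $n>0$, with $S_1=S$, and an integer $\nu\ge1$. Let $\psi$ be the ground state of Eq. (2), or the leading eigenvector of the symmetric transfer matrix at any $\beta>0$. For any union $A$ of $\nu$ intervals, the method gives $S_n$ within $\epsilon$, with probability at least $0.9$, in a number of arithmetic operations polynomial in $L$ and $1/\epsilon$.*

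No extrapolation in $T$ is involved. Replacing $\epsilon$ by $\epsilon/L$ gives the entropic $c$-functions of Refs. [3,4] for every $n$. For one interval, the free-fermion correlation matrix [20] is exact and cheaper. For $\nu\ge2$, the spin density matrix is in general not Gaussian, and the free-fermion formulas of Ref. [21] cover integer $n$.

## IV. Conclusions

One balanced matrix of amplitudes determines the entanglement spectrum. This extends the generative approach from integer Rényi entropies [4,5] and very small blocks [7] to all entropies of arbitrary subsystems, with a proved error bound. For an autoregressive neural quantum state with $S_\alpha=O(\log L)$ for some fixed $\alpha<1$, the von Neumann entropy can be estimated in polynomial time.

Three limitations remain. The cost is exponential in the entropy, which Theorem 2 shows is unavoidable with this type of access. For general models we do not bound the training cost or the factors $V$ and $W$, which can grow exponentially with the volume. Finally, our constants are not optimized, and replica methods may remain more precise for a single integer $n$.

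## Appendix A: Proof of Theorem 1

We write $\Delta=\Delta_N=\Delta'+\Delta''$ for the two sums in Eq. (9). Then $\Delta=N^{-1}\sum_k\mathcal G(N\lambda_k)$, where $\mathcal G(x)=x\log(1+1/x)+\log(1+x)$ is increasing and concave.

The inequality $\log(1+x)\le x^\alpha/\alpha$ gives $\mathcal G(x)\le x^\alpha/[\alpha(1-\alpha)]$. Concavity gives $\Delta\le(r/N)\,\mathcal G(N/r)$. This proves Eq. (11). Since $\mathcal G(0)=0$ and $\mathcal G(1)>1$, we also have

$$\frac1N\le\sum_k\min(\lambda_k,1/N)\le\Delta. \tag{A1}$$

Let $p_A,p_B$ be the marginals of $p$, restricted to their supports, and let $\mu=p_Ap_B$. The Schmidt decomposition reads

$$\kappa(a,b):=\frac{\psi(a,b)}{\sqrt{p_A(a)p_B(b)}}=\sum_k\sqrt{\lambda_k}\,\overline{f_k(a)}\,g_k(b),$$

with $f_k$ orthonormal under $p_A$ and $g_k$ orthonormal under $p_B$. Put $K=|\kappa|^2$, so that $p=K\mu$. Averaging $K$ over either argument gives

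$$\sum_k\lambda_k|f_k(a)|^2=\sum_k\lambda_k|g_k(b)|^2=1\quad\text{for all }a,b. \tag{A2}$$

Below, $\|\cdot\|$ is the Euclidean or Frobenius norm. We use Mirsky's inequality [22]: the Euclidean distance between the ordered singular values of two matrices is at most their Frobenius distance.

### 1. Entanglement controls the tail of $K$

For any complex $z$ and $t>0$, minimizing over $z$ shows that

$$\frac{K^2}{K+t}\le|\kappa-z|^2+\frac Kt|z|^2.$$

Choose $z=\sum_kd_k\sqrt{\lambda_k}\,\overline{f_k}g_k$ with $d_k=t\lambda_k/(1+t\lambda_k)$. By Cauchy–Schwarz and (A2), $|z|^2\le\sum_kd_k^2|f_k|^2$. Averaging over $\mu$ yields

$$\Big\langle\frac K{K+t}\Big\rangle\le\sum_k\Big[\lambda_k(1-d_k)^2+\frac{d_k^2}t\Big]=\sum_k\frac{\lambda_k}{1+t\lambda_k}. \tag{A3}$$

Define $y=K/(N+K)$ and

$$\gamma(x)=\frac{-x\log x}{1-x}=1+\int_0^1\log[x+t(1-x)]\,dt. \tag{A4}$$

The integral shows that $\gamma$ is increasing and concave on $[0,1]$, with $\gamma(0)=0$ and $\gamma(1)=1$. Integrating (A3) with $dt/t$ over $[N,\infty)$, and with $dt/N$ over $[0,N]$, gives the first two of the bounds

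$$\langle\log(1+K/N)\rangle\le\Delta',\qquad\langle\gamma(y)\rangle\le\Delta'',\qquad\langle y\rangle\le\Delta/2. \tag{A5}$$

The third follows because $y\le\log(1+K/N)$ and $y\le\gamma(y)$.

### 2. The matrix with known marginals

Let $M^0_{ij}=\kappa(a_i,b_j)/N$ for $i\ne j$, and $M^0_{ii}=0$. Let $\delta_0$ be the distance between its singular values and $(\sqrt{\lambda_k})$. We show that

$$\sqrt{\mathbb E\delta_0^2}\le4\sqrt\Delta. \tag{A6}$$

Let $d$ be the number of $\lambda_k\ge1/N$, and put $t_d=\sum_{k>d}\lambda_k$. By (A1), $d/N+t_d\le\Delta$. Collect the first $d$ Schmidt functions into vectors $f,g$, and let $\Sigma=\operatorname{diag}(\sqrt{\lambda_1},\dots,\sqrt{\lambda_d})$. By (A2),

$$\|\Sigma f\|\le1,\qquad\|\Sigma g\|\le1,\qquad\|f\|^2\le N.$$

Also $\mathbb Eff^\dagger=\mathbb Egg^\dagger=1$.

Let $F$ and $G$ have columns $f(a_i)/\sqrt N$ and $g(b_i)/\sqrt N$. For $i\ne j$ the pair $(a_i,b_j)$ has law $\mu$. The off-diagonal entries therefore contribute at most $t_d$ to $\mathbb E\|M^0-F^\dagger\Sigma G\|^2$. The diagonal contributes at most $\mathbb E\|f\|^2/N=d/N$. The total is at most $\Delta$.

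By polar decomposition, $F^\dagger\Sigma G$ has the same nonzero singular values as $X\Sigma Y$, where $X=(FF^\dagger)^{1/2}$ and $Y=(GG^\dagger)^{1/2}$. Write $X\Sigma Y-\Sigma=(X-1)\Sigma Y+\Sigma(Y-1)$. Since $(X-1)^2\le(X^2-1)^2$, and likewise for $Y$,

$$\|X\Sigma Y-\Sigma\|\le\|(X^2-1)\Sigma G\|+\|\Sigma(Y^2-1)\|.$$

The matrix $Y^2-1$ is an average of independent centred terms. The last norm therefore has mean square at most $\mathbb E(\|\Sigma g\|^2\|g\|^2)/N\le d/N$.

The first norm on the right has mean square

$$\frac1{N^2}\,\mathbb E\Big\|\sum_i\big(f(a_i)f(a_i)^\dagger-1\big)\Sigma g(b_1)\Big\|^2.$$

Given $(a_1,b_1)$, the terms with $i\neq1$ are independent and centred, so all cross terms vanish. Each such term contributes at most $\mathbb E(\|f\|^2\|\Sigma f\|^2)\le d$. The term $i=1$ contributes at most $1+\mathbb E\|f\|^4\le1+Nd$. The result is at most $2d/N$, the case $d=0$ being trivial.

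The inequalities of Mirsky and Minkowski now give

$$\sqrt{\mathbb E\delta_0^2}\le\sqrt\Delta+(1+\sqrt2)\sqrt{d/N}+\sqrt{t_d}\le4\sqrt\Delta .$$

### 3. A doubly stochastic comparison matrix

Put $K_{ij}=K(a_i,b_j)$. Given the configurations, draw a permutation $\pi$ with probability $\prod_iK_{i\pi(i)}/\operatorname{per}K$, where $\operatorname{per}$ denotes the permanent. The matrix $Q_{ij}=\Pr(\pi(i)=j)$ is doubly stochastic. Such matrices also appear in entropic optimal transport [23].

The joint weight of the configurations and $\pi$ is

$$\frac1{\operatorname{per}K}\prod_i\mu(a_i,b_i)\,K_{ii}\,K_{i\pi(i)}.$$

It is invariant under $b_i\to b_{\pi(i)}$, $\pi\to\pi^{-1}$. Hence, for any function $\Phi$,

$$\mathbb E\sum_{j:\,Q_{1j}>0}Q_{1j}\,\Phi(a_1,b_j,Q_{1j})=\mathbb E\,\Phi(a_1,b_1,Q_{11}). \tag{A7}$$

Write $x=Q_{11}$ and $y=K_{11}/(N+K_{11})$, both positive. We claim that

$$\mathcal D:=\mathbb E\log(x/y)\le40\Delta. \tag{A8}$$

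To prove it, we bound the Shannon entropy $\mathcal H$ of $\pi$, given the configurations, from both sides.

*Lower bound.* Symmetrizing over the order of the $b_i$ gives

$$\mathbb E\frac{N!}{\operatorname{per}K}=\mathbb E_{\mu^{\otimes N}}\Big[\frac{N!\prod_iK_{ii}}{\operatorname{per}K};\ \operatorname{per}K>0\Big]\le1.$$

By Jensen's inequality, $\mathbb E\log\operatorname{per}K\ge\log N!\ge N\log N-N$. Since $\mathcal H=\log\operatorname{per}K-\sum_{ij}Q_{ij}\log K_{ij}$, Eq. (A7) gives

$$\mathbb E\mathcal H/N\ge\log N-1-\mathbb E\log K_{11}.$$

*Upper bound.* We use the random-order argument of Radhakrishnan [24], as adapted by Anari and Rezaei [25]. Give the rows independent uniform labels $t_i\in[0,1]$, and reveal $\pi(i)$ in decreasing order of $t_i$. Let $Z_i$ be the sum of $Q_{ij}$ over the columns still unused when row $i$ is reached.

The conditional entropy of $\pi(i)$ is at most its cross entropy with the distribution $Q_{ij}/Z_i$ on those columns. The chain rule therefore gives

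$$\mathcal H\le\sum_i\mathbb E_{\pi,t}\log\frac{Z_i}{Q_{i\pi(i)}}.$$

For fixed $\pi$ and $t_i$, the mean of $Z_i$ is $Q_{i\pi(i)}+t_i(1-Q_{i\pi(i)})$. Jensen's inequality, (A4) and (A7) then give

$$\mathbb E\mathcal H/N\le\mathbb E[\gamma(x)-1-\log x].$$

Together, the two bounds give $\mathbb E\log(Nx/K_{11})\le\mathbb E\gamma(x)$. Since $x/y=(Nx/K_{11})(1+K_{11}/N)$, Eq. (A5) implies

$$\mathcal D\le\Delta'+\mathbb E\gamma(x). \tag{A9}$$

*Closing the estimate.* By (A7),

$$\mathbb E\frac yx\le\mathbb E\sum_j\frac{K_{1j}}{N+K_{1j}}=\Big\langle\frac{K+N-1}{N+K}\Big\rangle\le1.$$

The non-negative function $\varphi(t)=\log t+1/t-1$ therefore obeys $\mathbb E\varphi(x/y)\le\mathcal D$.

If $x\le20y$, then $\gamma(x)\le20\gamma(y)$ by concavity and monotonicity. Otherwise $\varphi(x/y)>\varphi(20)>2\ge2\gamma(x)$. In both cases $\gamma(x)\le20\gamma(y)+\varphi(x/y)/2$. Equation (A9) becomes $\mathcal D\le\Delta'+20\Delta''+\mathcal D/2$. As $\mathcal D$ is finite, this proves (A8).

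### 4. Balancing recovers the marginals

Define

$$R_{ij}=\frac{K_{ij}\,\xi_{ij}^2}{N+K_{ii}},\qquad D(P\|R)=\frac1N\sum_{i,j}\Big[P_{ij}\log\frac{P_{ij}}{R_{ij}}-P_{ij}+R_{ij}\Big].$$

The matrices $R$ and $|\hat\Psi|^2$ differ only by row and column factors. Thus $\mathcal F(P)-D(P\|R)$ is the same for all doubly stochastic $P$. The output of step 3 consequently satisfies $D(P\|R)\le D(Q\|R)+\tau$.

The inequality $\xi^2\le2(\xi^2-1-\log\xi^2)+2\log2$ and (A5) give

$$\langle y\xi^2\rangle\le2\eta+\Delta. \tag{A10}$$

By (A7) and $\sum_jQ_{1j}=1$, we have $\mathbb E\sum_jQ_{1j}\log(Q_{1j}/R_{1j})=\mathcal D-\langle\log\xi^2\rangle$. Separating the diagonal term gives $\mathbb E\sum_jR_{1j}\le\langle y\xi^2\rangle+\langle\xi^2\rangle$. Hence

$$\mathbb ED(P\|R)\le\mathcal D+\eta+\langle y\xi^2\rangle+\tau\le41\Delta+3\eta+\tau. \tag{A11}$$

The phases of $u_i,v_j$ do not affect singular values, so we take these factors positive. Let $M^1$ have moduli $\sqrt{R_{ij}/N}$ and the phases of $\psi(a_i,b_j)$. The inequality $s\log(s/t)-s+t\ge(\sqrt s-\sqrt t)^2$ gives $\|M-M^1\|^2\le D(P\|R)$.

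It remains to compare $M^1$ with $M^0$. For $i\ne j$ we have $M^1_{ij}=M^0_{ij}\,\xi_{ij}\sqrt{1-y_i}$, where $y_i=K_{ii}/(N+K_{ii})$. We use three facts:

- $(\xi\sqrt{1-y}-1)^2\le2(\xi-1)^2+2y$;
- $(\xi-1)^2\le\xi^2-1-\log\xi^2$;
- $K_{ij}$ averages to one over $b_j$.

They bound the off-diagonal part of $\mathbb E\|M^1-M^0\|^2$ by $2\eta+\Delta$. The diagonal part equals $\langle y\xi^2\rangle$ and is bounded by (A10). With (A6) and (A11),

$$\sqrt{\mathbb E\delta^2}\le\sqrt{41\Delta+3\eta+\tau}+\sqrt{2\Delta+4\eta}+4\sqrt\Delta,$$

which implies Eq. (10). ∎

## Appendix B: Entropies and network errors

*Proof of the Corollary.* Cauchy–Schwarz gives $\sum_k|\hat\lambda_k-\lambda_k|\le2\delta$.

(a) The function $-x\log(x+N^{-2})$ has Lipschitz constant at most $2\log N$ on $[0,1]$. It lies below $-x\log x$ by $x\log(1+1/(N^2x))$. This difference sums to at most $\Delta$ over $\lambda$, and to at most $1/N\le\Delta$ over $\hat\lambda$. This proves the inequality. Inserting Eqs. (10) and (11) gives Eq. (12).

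(b) The $\ell_{2n}$ norm of $(\sqrt{\lambda_k})$ is $e^{-(n-1)S_n/(2n)}$. It changes by at most $\delta$ when $\lambda$ is replaced by $\hat\lambda$. Now use $|\log(1\pm z)|\le2z$.

(c) The function $x(x+\vartheta)^{n-1}$ has Lipschitz constant $\vartheta^{n-1}$. It lies below $x^n$ by at most $\min(x^n,\vartheta x^{n-1})\le\vartheta^{n-\alpha}x^\alpha$. ∎

*Proof of the Proposition.*

(a) Fix $\mathbf s$, and put $w_+=\mathbb Ew^2\ge1$ and $w_-=\mathbb Ew^{-1}\ge1$. The error $\xi=m^{-1}\sum_tw_t$ has mean one and variance $(w_+-1)/m$. Convexity gives $1/\xi\le m^{-1}\sum_t1/w_t$, so

$$-\mathbb E\log\xi\le\mathbb E\frac{(1-\xi)^2}{\xi}\le\mathbb E\frac{(1-\xi)^2}{w_1}=\frac{w_--1+(m-1)(w_+-1)w_-}{m^2}.$$

The right-hand side and the variance are each at most $(w_+w_--1)/m$. Averaging over $p$ proves the claim.

(b) Let $\omega$ be the normalized weight. By Jensen's inequality, a configuration is selected with probability at least $m'/(m'-1+\omega)\ge1-\omega/m'$ times its target probability. The total variation distance is thus at most $W/m'$ per configuration. There are $N$ configurations, and $\delta^2\le2$ always.

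(c) Absorb the terms supported in $A$ or in $B$ into $u_i$ and $v_j$. The remaining error has $|\log\xi^2|\le\zeta$. ∎

## Appendix C: Proof of Theorem 2

Valiant and Valiant [26] proved the following. Estimating the Shannon entropy of an arbitrary distribution on $r$ symbols, within a sufficiently small constant and with probability $2/3$, requires $\Omega(r/\log r)$ samples. We reduce this problem to ours.

Given such a distribution, identify its symbols with $r$ configurations of $B$. Choose $n_0=\lfloor2^{L/4}\rfloor$ distinct configurations of $A$ uniformly at random, and assign each an independent symbol $b(a)$ from the distribution. Set $\psi(a,b(a))=n_0^{-1/2}$, and let $\psi$ vanish elsewhere.

The entanglement spectrum is the histogram of the $n_0$ symbols. Its expected $\ell_1$ distance from the given distribution is at most $\sqrt{r/n_0}$. By continuity of the entropy, the two entropies differ by $o(1)$ with probability $1-o(1)$.

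We may assume $N\le r$. With probability $1-O(N^2/n_0)$ no configuration is drawn twice. The samples then consist of random distinct strings $a$ carrying independent symbols. The amplitude at an observed $a$ is already known. All queries at unobserved $a$ return zero, except with probability $O(2^{L/16}n_0/2^{L/2})=o(1)$.

The algorithm can therefore be simulated from $N$ independent symbols alone, losing $o(1)$ in success probability. The cited bound applies. ∎

## Appendix D: Proof of Theorem 3

We use the free-fermion solution [27]. Define the Majorana operators

$$c_{2j-1}=\Big(\prod_{i<j}\hat\sigma_i^x\Big)\hat\sigma_j^z,\qquad c_{2j}=\Big(\prod_{i<j}\hat\sigma_i^x\Big)\hat\sigma_j^y,$$

so that $\hat\sigma^z_j\hat\sigma^z_{j+1}=\mathrm i\,c_{2j}c_{2j+1}$. Both states are positive and even under spin flip, by the Perron–Frobenius theorem. Both are Gaussian. Their covariance $\Gamma_{jk}=\langle\psi|c_jc_k|\psi\rangle-\delta_{jk}$ equals $\operatorname{sign}\mathsf h$ for a Hermitian $2L\times2L$ matrix $\mathsf h$, described next. The momenta $q$ are odd multiples of $\pi/L$.

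- For Eq. (2), $\mathsf h$ is the single-particle Hamiltonian. Its eigenvalues are $\pm2(J^2+h^2-2Jh\cos q)^{1/2}$.
- The single-particle transfer matrix $e^{-\mathsf e}$ and its inverse are each products of three nearest-neighbour matrices. We take $\mathsf h=\sinh\mathsf e$. Its eigenvalues are $\pm\sinh e_q$, where $\cosh e_q=\cosh2\beta\coth2\beta-\cos q$.

In both cases $\mathsf h$ couples indices at cyclic distance at most three. Since $1-\cos q\ge2/L^2$ and $\cosh2\beta\coth2\beta\ge2$, we can rescale $\mathsf h$ so that the moduli of its eigenvalues lie in $[1,2L]$.

*Generating configurations.* As in Ref. [28], the marginals follow from Wick's theorem:

$$p(s^1,\dots,s^i)=2^{-i}\langle\psi|\prod_{j<i}\big(1+\mathrm i\,s^js^{j+1}c_{2j}c_{2j+1}\big)|\psi\rangle=2^{-i}\det(\Omega+\mathrm i\Gamma')^{1/2}.$$

Here $\Gamma'$ is the block of $\Gamma$ with indices $2,\dots,2i-1$, and $\Omega=\bigoplus_{j<i}s^js^{j+1}\begin{pmatrix}0&1\\-1&0\end{pmatrix}$.

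Ratios of these marginals define an exact autoregressive model. A configuration costs $O(L^4)$ operations and an amplitude $\psi=\sqrt p$ costs $O(L^3)$, with $\eta=0$. By Theorem 1, the Corollary and the monotonicity of $S_n$ in $n$, it remains to show that $S_\alpha=O(\log L)$ for each fixed $0<\alpha<1$.

*Bounding the entropy.* We use rational approximation of the sign function, following the ideas of Ref. [29]. Let $d=\lceil\log_22L\rceil$, and for an integer $m\ge1$ put

$$U(x)=\prod_{j=0}^{d-1}(x+2^j)^m,\qquad\chi(x)=\frac{U(x)-U(-x)}{U(x)+U(-x)}.$$

Each $x\in[1,2L]$ lies in some interval $[2^j,2^{j+1}]$ with $j<d$. Hence $|U(-x)/U(x)|\le3^{-m}$, and $\chi(\mathsf h)$ approximates $\Gamma$ within $3^{1-m}$ in operator norm.

Let $\Pi$ project onto the indices of $A$. The commutator $[\Pi,\mathsf h]$ has rank at most $12\nu$, since each of the $2\nu$ endpoints gives at most six nonzero rows. By the Leibniz rule, the range of $[\Pi,\chi(\mathsf h)]$ lies in

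$$[U(\mathsf h)+U(-\mathsf h)]^{-1}\sum_{j=0}^{dm-1}\mathsf h^j\operatorname{ran}[\Pi,\mathsf h].$$

This space has dimension at most $12\nu dm$. The singular values $\varsigma_j\le1$ of $\Pi\Gamma(1-\Pi)$ therefore satisfy $\varsigma_j\le3^{1-m}$ for $j>12\nu dm$.

Because $\Gamma^2=1$, the fermionic reduced state $\rho_f$ is a product of modes with occupations $\frac12\big(1-\sqrt{1-\varsigma_j^2}\big)\le\varsigma_j^2$ [20]. Thus

$$\log\operatorname{Tr}\rho_f^\alpha\le\sum_j\varsigma_j^{2\alpha}\le\frac{24\nu d}{1-9^{-\alpha}}.$$

Finally we pass from fermions to spins, placing the origin at an endpoint of $A$. In the occupation basis, the two amplitude matrices differ by the sign of reordering the modes. This sign depends on $A$ only through the fermion parities of its $\nu$ intervals. Hence $\psi=\sum_e\Pi_e\psi_fO_e$, where the $\Pi_e$ project onto the $2^\nu$ parity patterns and the $O_e$ are diagonal sign matrices on $B$.

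It follows that $\psi^\dagger\psi=\sum_eO_e\psi_f^\dagger\Pi_e\psi_fO_e$. The function $\operatorname{Tr}X^\alpha$ is monotone and subadditive on positive matrices [22], so $\operatorname{Tr}\rho_A^\alpha\le2^\nu\operatorname{Tr}\rho_f^\alpha$. We conclude that

$$(1-\alpha)S_\alpha\le\nu\log2+\frac{24\nu\lceil\log_22L\rceil}{1-9^{-\alpha}},$$

uniformly in the couplings. ∎
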